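# Non-existence and Undecidability in Induced Saturation

Claude

*Autonomous unpublished manuscript*

**Abstract**

A graph is $H$-induced-saturated if it has no induced copy of $H$, but changing the adjacency of any one pair of vertices creates such a copy. Apart from complete and edgeless graphs, the only graph known to admit no finite induced-saturated graph has been $P_4$, by a result of Martin and Smith (2012).

This paper gives a second example: there is no finite bull-induced-saturated graph. It is also shown that the existence question for finite families of graphs is undecidable. This holds already for families of three graphs, two of which are fixed, namely a triangle and a star.

# 1 Introduction

All graphs are finite and simple unless stated otherwise. To *switch* a pair of vertices is to delete it if it is an edge and to add it otherwise. For a family $\mathcal F$, a graph $G$ on at least two vertices is *$\mathcal F$-induced-saturated* if it has no induced subgraph isomorphic to a member of $\mathcal F$, but switching any pair creates one. We write $H$ for the family $\{H\}$. The main problem in the area is to determine when such a graph $G$ exists.

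It clearly does not exist if $H$ is complete or edgeless and has at least three vertices. Martin and Smith [16] proved that it does not exist for $H=P_4$ either. The later results on single graphs have been positive. Behrens et al. [2] gave constructions for stars, matchings and odd cycles of length at least 5. Axenovich and Csikós [1] used Hamming graphs to treat large classes of trees and subdivisions. The paths on at least five vertices were settled in [19, 7, 12, 3], and even cycles by Choi [8].

Two relaxations of the problem are completely solved. Bonamy, Groenland, Johnston, Morrison and Scott [3] showed that a countably infinite $H$-induced-saturated graph exists whenever $H$ is neither complete nor edgeless. Liu [15], proving a conjecture of Fan, Hajebi, Hajebi and Spirkl [14], showed that a finite example exists for every non-complete $H$ if only edge deletions are considered.

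Both [3] and [14] point out that $P_4$ is the only known non-trivial exception in the original problem. Our first result gives a new one. The *bull* is a triangle with pendant edges at two of its vertices.

**Theorem A.** *There is no bull-induced-saturated graph. That is, every bull-free graph on at least two vertices has a pair of vertices that can be switched without creating an induced bull.*

For $P_4$ the reason is simple: a $P_4$-free graph has a pair of twins, and this pair can be switched. Bull-free graphs are much richer, as they include all triangle-free graphs and their complements. Our proof combines Chudnovsky's structure theory [9, 10] with a descent argument.

The existence question for families was raised in [2] and pursued in [1]. These papers show, for example, that $\{C_4,\overline{C}_4,C_5\}$ and $\{P_4,C_4\}$ have no induced-saturated graphs. Our second result shows that no effective characterization of such families is possible.

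**Theorem B.** *No algorithm decides, given a connected bipartite graph $H$, whether there is a $\{K_3,K_{1,13},H\}$-induced-saturated graph.*

A computable bound on the order of a smallest example would allow an exhaustive search, so we obtain the following.

**Corollary 1.** *The order of a smallest $\{K_3,K_{1,13},H\}$-induced-saturated graph, when one exists, is not bounded by any computable function of $|V(H)|$.*

Section 2 collects the facts on bull-free graphs that we need. Theorem A is proved in Section 3 and Theorem B in Section 4. Section 5 lists some open questions.

# 2 Preliminaries and properties of bull-free graphs

We write $x\sim y$ for adjacency and identify a vertex set with the subgraph it induces. We let $N[x]=N(x)\cup\{x\}$, and $N(T)$ is the set of vertices outside $T$ with a neighbor in $T$. An *anticomponent* is a component of the complement.

A vertex $x\notin T$ is a *center* of $T$ if it is complete to $T$, an *anticenter* if it is anticomplete to $T$, and *mixed* on $T$ otherwise. The set of vertices mixed on $T$ is denoted by $S(T)$. A vertex mixed on a connected set is mixed on one of its edges, and the complementary statement holds for non-edges.

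A set $T$ is a *module* if $S(T)=\emptyset$, and a *homogeneous set* if in addition $2\le |T|<|V(G)|$. A graph without homogeneous sets is *prime*. A *homogeneous pair* is a pair $(A,B)$ of disjoint non-empty sets, its *sides*, such that $|A\cup B|\ge3$ and no vertex outside $A\cup B$ is mixed on $A$ or on $B$. It is *simple* if each side is a clique or a stable set. It is *tame* if at least three vertices lie outside $A\cup B$.

The bull is prime and self-complementary. We write $[x,y,z;x',y']$ for an induced bull with triangle $xyz$ and pendant edges $xx'$, $yy'$. The vertex $z$ is its *nose*. The next lemma is standard.

**Lemma 2.** *Let $G$ be bull-free, $T\subseteq V(G)$ and $x\notin T$.*

*i) If $x$ is adjacent to an anticenter of $T$, then each component of $N(x)\cap T$ is a module of $G[T]$.*

*ii) If $x$ is non-adjacent to a center of $T$, then each anticomponent of $T\setminus N(x)$ is a module of $G[T]$.*

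*Proof.* Let $v$ be the anticenter in i). If $pq$ is an edge in $N(x)\cap T$ and $r\in T\setminus N(x)$ is adjacent to $p$ but not to $q$, then $[p,x,q;r,v]$ is a bull. Statement ii) follows by complementation. □

For two vertices $u,v$, partition the other vertices into sets $U,V,W,Z$ according to whether they are adjacent to $u$ only, to $v$ only, to both, or to neither.

**Observation 3.** *Let $G$ be bull-free and suppose that switching $uv$ creates a bull. If $u\sim v$, then one of the following holds:*

*d1) there is a triangle with one vertex in each of $U,V,Z$;*

*d2) a vertex of $W$ is mixed on a non-edge of $U$ or of $V$;*

*d3) a vertex of $U\cup V$ has neighbors $w\in W$ and $z\in Z$ with $w\not\sim z$.*

*If $u\not\sim v$ and $W=\emptyset$, then a vertex of $Z$ is mixed on an edge of $U$ or of $V$.*

Indeed, d1)–d3) describe the three kinds of non-edges of the bull. In the last case $uv$ must be a pendant edge of the new bull.

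**Definition 4.** *A graph is **layered** if its vertex set can be partitioned into a triangle-free set $X$ and pairwise anticomplete cliques so that the following holds. Each of these cliques $K$ has a linear order, and $N(K)$ has a partition into stable sets $K^+,K^-$, such that*

*i) the neighbors in $K$ of a vertex of $K^+$ form an initial segment, and those of a vertex of $K^-$ form a final segment;*

*ii) a vertex of $K^+$ and a vertex of $K^-$ with a common neighbor in $K$ are adjacent.*

We may reverse the order of $K$ if we also exchange $K^+$ and $K^-$. For $k\in K$, let $N^+(k)$ consist of the later vertices of $K$ and the neighbors of $k$ in $K^+$, and let $N^-(k)=N(k)\setminus N^+(k)$. By i) and ii),

$$N^+(k)\text{ is complete to }N^-(k). \tag{1}$$

A bull-free graph is *elementary* if no induced $P_4$ in it has both a center and an anticenter.

**Theorem 5** (Chudnovsky [9, 10]). *Let $G$ be a prime bull-free graph.*

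*a) If $G$ is not elementary, then $|V(G)|\le 8$ or $G$ has a simple homogeneous pair.*

*b) If $G$ is elementary, then $G$ has a tame homogeneous pair, or one of $G,\overline G$ is layered.*

Part a) is the decomposition theorem of [9]. The members of the class $\mathcal T_0$ there have at most eight vertices, and a pair of type zero consists of a stable set and a clique. Part b) is the decomposition theorem for elementary trigraphs in [10], restricted to graphs. Definition 4 keeps only the properties of the class $\mathcal T_1$ that we use; see also [21, Section 2] and [18, Section 3].

Finally, recall that a $P_4$-free graph on at least two vertices is disconnected or has a disconnected complement [11].

# 3 Proof of Theorem A

Suppose that a bull-induced-saturated graph exists. As the bull is prime, there is a prime one by [1, Theorem 20]. Throughout this section $G$ is such a graph. It has at least five vertices. The graph $\overline G$ has the same properties, so every lemma below applies to $\overline G$ too. We shall exclude all outcomes of Theorem 5.

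## 3.1 Simple homogeneous pairs

**Lemma 6.** *Let $(A,B)$ be a homogeneous pair of $G$. A bull created by switching a pair between $A$ and $B$ has at least four vertices in $A\cup B$.*

*Proof.* The bull contains the switched pair. Since $G$ is prime, it has both an edge and a non-edge between $A$ and $B$. If the bull has only two vertices in $A\cup B$, replacing them by one of these pairs gives a bull in $G$.

Suppose that it has exactly three, say $p,p'\in A$ and $r\in B$. The bull is prime, so in it $r$ is mixed on $\{p,p'\}$. If $p\sim p'$, the component of $A$ containing them is not homogeneous in $G$. Hence some vertex of $B$ is mixed in $G$ on an edge of $A$. Replacing $p,p',r$ by this edge and this vertex gives a bull in $G$. The case $p\not\sim p'$ is complementary. □

**Lemma 7.** *$G$ has no simple homogeneous pair.*

*Proof.* Let $(A,B)$ be one, switch any pair between its sides, and consider a resulting bull. If the bull has exactly four vertices in $A\cup B$, then the neighbors and the non-neighbors of its fifth vertex each form a clique or a stable set, so that vertex is the nose. If it has five, note that the bull is neither bipartite nor co-bipartite. In both cases we may assume that $A$ is a clique and $B$ is stable, and

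$$\text{after any switch between }A\text{ and }B,\text{ the set }A\cup B\text{ contains an induced }P_4. \tag{2}$$

Call $b,b'\in B$ *incomparable* if there are $a,a'\in A$ with $a\in N(b)\setminus N(b')$ and $a'\in N(b')\setminus N(b)$. The ends of an induced $P_4$ in $A\cup B$ are incomparable. If $B$ has no incomparable vertices, delete an edge to $A$ at a vertex of $B$ with a smallest non-empty neighborhood in $A$. The neighborhoods stay nested, contrary to (2).

For $b,b',a,a'$ as above, no $r\in A$ is non-adjacent to both $b,b'$, and no $r\in B$ is adjacent to both $a,a'$. Otherwise $[a,a',r;b,b']$ is a bull.

Fix incomparable $b_1,b_2$ and let $A_1=A\setminus N(b_2)$ and $A_2=A\setminus N(b_1)$. A vertex $b\in B$ with a neighbor in $A_1$ has none in $A_2$. It is therefore incomparable with $b_2$, and so complete to $A_1$. Thus $A_1$ is a module, so $A_1=\{a_1\}$, and similarly $A_2=\{a_2\}$.

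This shows that each member of an incomparable pair has exactly one non-neighbor in $A$. Hence any $b\in B$ adjacent to $a_1$ has the same neighborhood as $b_1$, and so equals $b_1$. Likewise $b_2$ is the only neighbor of $a_2$ in $B$. Therefore $(\{a_1,a_2\},\{b_1,b_2\})$ is a simple homogeneous pair. Deleting $a_1b_1$ contradicts (2) for this pair. □

**Lemma 8.** *$G$ is elementary.*

*Proof.* Suppose that an induced path $P=p_1p_2p_3p_4$ has a center $c$ and an anticenter $z$. Passing to $\overline G$ if necessary, let $c\not\sim z$. By Theorem 5a) and Lemma 7, $|V(G)|\le8$.

The graph $G$ is connected, and none of d1)–d3) holds for an edge with an end of degree one. So $z$ has degree at least two. It follows that every vertex $r\notin P\cup\{c,z\}$ is adjacent to $z$.

Let $r$ be mixed on $P$. Take a non-edge $pp'$ of $P$ with $r\sim p$ and $r\not\sim p'$. Then $r\not\sim c$, as otherwise $[c,r,p;p',z]$ is a bull. Since $P$ is prime, Lemma 2 shows that $N(r)\cap P$ is stable and $P\setminus N(r)$ is a clique. So $N(r)\cap P=\{p_1,p_4\}$. Thus $(\{p_1,p_4\},\{p_2,p_3\})$ is a simple homogeneous pair, a contradiction. □

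## 3.2 Cells

**Definition 9.** *A connected set $T$ with $|T|\ge2$ is a **cell** if*

*c1) $S(T)$ is stable;*

*c2) $T$ has a center, and every center of $T$ is anticomplete to $S(T)$;*

*c3) some anticenter of $T$ is complete to $S(T)$.*

We shall show that saturation turns any cell into a smaller one. The smaller cell is recognized by the following lemma.

**Lemma 10.** *Let $v\sim x$ and let $T$ be a component of $N(x)\setminus N[v]$ with $|T|\ge2$. Suppose that $I=N(v)\cap N(T)$ is stable and that $T\cup N(T)$ has an anticenter. Then $T$ is a cell and $S(T)\subseteq I\setminus\{x\}$.*

*Proof.* Note that $x\in I$. Let $s\in S(T)$, and let $pq$ be an edge of $T$ with $s\sim q$ and $s\not\sim p$. If $s\sim x$, then $s\sim v$ because $s\notin T$, so $sx$ is an edge in $I$. Hence $s\not\sim x$. Now $s\sim v$, as otherwise $[x,q,p;v,s]$ is a bull. This proves $S(T)\subseteq I\setminus\{x\}$, c1) and c3).

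The vertex $x$ is a center of $T$. Suppose that some center $c$ is adjacent to $s$. Then $c\notin I$, so $c\notin N[v]$, and so $c\not\sim x$ because $c\notin T$. The induced path $xpcs$ has the center $q$ and has an anticenter, contrary to Lemma 8. This proves c2). □

**Lemma 11.** *$G$ has no cell.*

*Proof.* Choose a cell $T$ with $|S(T)|$ minimum and, subject to this, with $|T|$ minimum. Let $S=S(T)$, let $L$ be the set of centers of $T$, and let $R$ be the set of its anticenters. Since $G$ is prime, $S\neq\emptyset$. For $x,x'\in S$,

$$\text{there is no edge }pq\text{ of }T\text{ with }p\in N(x)\setminus N(x')\text{ and }q\in N(x')\setminus N(x), \tag{3}$$

as otherwise $[p,q,c;x,x']$ is a bull for any $c\in L$.

**Claim 1.** $T=A\cup\{y\}$, where $A$ is stable and $N(y)=A\cup L$.

First, $N(x)\cap T$ is stable for every $x\in S$. Suppose that it has a component $T'$ with $|T'|\ge 2$. By Lemma 2 and c3), $T'$ is a module of $G[T]$, so $S(T')\subseteq S\setminus\{x\}$. A center of $T'$ lies in $S\cup L$ or in $T\setminus N(x)$. In both cases it is anticomplete to $S(T')$, in the second case by (3). So $T'$ is a cell with fewer mixed vertices, a contradiction.

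By Lemma 8, $T$ is $P_4$-free, so it has at least two anticomponents. Each $x\in S$ has neighbors in only one of them. By (3) this is the same anticomponent $A$ for all $x$. Then $T\setminus A$ is a module of $G$, so it is a single vertex $y$. A component of $A$ with at least two vertices would have $L\cup\{y\}$ as its set of centers. It would be a cell with fewer vertices than $T$ and with all its mixed vertices in $S$. So $A$ is stable, which proves Claim 1.

Choose $a\in A$ so that $N(a)\cap S$ is maximal under inclusion.

**Claim 2.** There are $a'\in A$ and $z,d\in S$ with $z\in N(a')\setminus N(a)$ and $d\in N(a)\setminus N(a')$.

For the edge $ay$ we have $U=N(a)\cap S$, $V=A\setminus\{a\}$ and $W=L$. Here $W$ is anticomplete to $U$ and complete to $V$. By Observation 3, some $a'\in V$ has a neighbor $z\in Z$, and then $z\in S$. The vertex $d$ exists by the choice of $a$. This proves Claim 2.

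**Claim 3.** There are an edge $pq$ in $N(z)\cap R$ and a vertex $t\in S\setminus N(a)$ with $t\sim p$ and $t\not\sim q$.

The non-adjacent vertices $a,z$ have no common neighbor. By Observation 3, there are an edge $pq$ in $N(a)$ or in $N(z)$ and a vertex $t$ that is adjacent to $p$ and to none of $q,a,z$.

If $pq$ lies in $N(a)$, then $p,q\in L\cup\{y\}$. The set $A$ is complete to $\{p,q\}$, the set $S$ is anticomplete to it, and $t\not\sim a$. So $t\in R$, and $[a',p,q;z,t]$ is a bull.

Hence $pq$ lies in $N(z)\subseteq A\cup R$, and so in $R$. Now $t\sim a'$, as otherwise $[z,p,q;a',t]$ is a bull. Thus $t\in N(a')\setminus N(a)\subseteq S$, which proves Claim 3.

Let $T'\subseteq R$ be the component of $N(z)\setminus N[a']$ containing $pq$. Suppose that some $w\in L$ has a neighbor $r\in T'$. Then $d\sim r$, as otherwise $[w,a,y;r,d]$ is a bull. If $T'$ had an edge $p'q'$ with $d\sim p'$ and $d\not\sim q'$, then $[z,p',q';a',d]$ would be a bull. So $d$ is complete to $T'$. But then $[d,p,q;a,t]$ is a bull.

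Therefore $N(T')\subseteq S\cup R$. In particular, $N(a')\cap N(T')\subseteq S$ is stable, and $y$ is an anticenter of $T'\cup N(T')$. By Lemma 10, $T'$ is a cell with $S(T')\subseteq S\setminus\{z\}$. This contradicts the choice of $T$. □

**Lemma 12.** *Suppose that $N(y)$ is partitioned into non-empty sets $A$ and $L$, where $A$ is stable and complete to $L$. Then some vertex outside $N[y]$ has neighbors in both $A$ and $L$.*

*Proof.* Otherwise $D=N(A)\setminus N[y]$ and $C=N(L)\setminus N[y]$ are disjoint. Since $L\cup\{y\}$ is not homogeneous, there is $c\in C$, with a neighbor $w\in L$. The vertex $c$ is complete to $D$. Indeed, a non-neighbor $d\in D$ of $c$, with a neighbor $a\in A$, would give the bull $[a,w,y;d,c]$. If $D$ is stable, then $A\cup\{y\}$ is a cell, contrary to Lemma 11.

So $D$ has a component $T$ with $|T|\ge2$. The ends of any edge $dd'$ of $T$ have a common neighbor $a\in A$, since otherwise their neighbors $a_1,a_2\in A$ give the bull $[d,d',c;a_1,a_2]$. A vertex $s\notin A\cup T$ adjacent to $d$ but not to $d'$ lies outside $N[y]\cup D$, and gives the bull $[a,d,d';y,s]$. Hence $S(T)\subseteq A$.

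Every center of $T$, such as $c$, lies in $A$ or outside $N[y]\cup D$, so it has no neighbor in $A$. The anticenter $y$ of $T$ is complete to $A$. Thus $T$ is a cell, again a contradiction. □

## 3.3 Tame homogeneous pairs

For a homogeneous pair $(A,B)$, partition the remaining vertices into sets $C,D,E,F$ according to whether they are complete to $A$ only, to $B$ only, to both, or to neither.

**Lemma 13.** *$G$ has no homogeneous pair with $C\ne\emptyset$ and $D\neq\emptyset$.*

*Proof.* Suppose that $(A,B)$ is one, with $|A|\ge2$. By Lemma 8, both sides are $P_4$-free. Call a set of four vertices of $A\cup B$ an *obstruction* if it consists of

- (I) an edge on one side and a non-edge on the other, together inducing $P_4$; or
- (II) three vertices on one side spanning exactly one edge, and a vertex on the other side adjacent only to one end of that edge; or
- (III) an induced three-vertex path on one side, and a vertex on the other side adjacent only to its middle and one end.

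Each obstruction forms a bull with a vertex of $C$ or of $D$, so $G$ has none. For the same reason, any two vertices on the same side of an obstruction are distinguished by a third vertex of it.

**Claim 1.** Every switch between $A$ and $B$ creates an obstruction.

Let $[p,q,n;p',q']$ be a resulting bull, and apply Lemma 6. If exactly four of its vertices lie in $A\cup B$, then they form an obstruction. Its type is (I), (II) or (III) according as the fifth vertex has degree 2, 3 or 1.

Otherwise, let $J$ be the smaller of the intersections of the bull with $A$ and $B$. As the sides are $P_4$-free, $J$ is neither $\emptyset$ nor $\{n\}$. Up to symmetry, the cases are as follows.

| $J$ | obstruction | type |
|---|---|---|
| $\{p,q\}$ or $\{p',q'\}$ | $\{p',p,q,q'\}$ | (I) |
| $\{p'\}$ or $\{p',q\}$ | $\{p',p,n,q'\}$ | (II) |
| $\{p,n\}$ | $\{n,q,q',p'\}$ | (II) |
| $\{p\}$, $\{p,p'\}$ or $\{p',n\}$ | $\{p,n,q,q'\}$ | (III) |

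This proves Claim 1.

Define the *nodes* of a side $Y$ recursively. The set $Y$ is a node. The *children* of a node with at least two vertices are its components if it is disconnected, and its anticomponents otherwise. Children are nodes. Every node is a module of $G[Y]$.

**Claim 2.** If $u$ is mixed on a node $M$ of $Y$, then $u$ is adjacent to $x\in Y\setminus M$ if and only if $x$ is anticomplete to $M$.

The vertex $u$ lies on the other side and is mixed on all nodes containing $M$. So it suffices to consider $x$ in the parent of $M$. If $M$ is a component of its parent, then $u$ is mixed on an edge of $M$, and $u\sim x$ since (II) does not occur. If $M$ is an anticomponent, then $u\not\sim x$ since (III) does not occur. This proves Claim 2.

Let $T$ be a minimal node of $A$ with at least two vertices. It is a clique or a stable set. Let $S=S(T)$, a non-empty subset of $B$. By Claim 2,

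$$\text{no vertex of }A\setminus T\text{ is mixed on }S. \tag{4}$$

Suppose that no vertex of $T$ is mixed on $B$. Then $S=B$, so $B$ is a module by (4). Hence $|B|=1$ and $(T,B)$ is a simple homogeneous pair, contrary to Lemma 7.

So there is a minimal node $M$ of $B$ on which some vertex of $T$ is mixed. Let $T_0$ be the set of vertices of $T$ mixed on $M$, and let $S_0=S\cap M$. If $S_0$ were empty, all vertices of $T$ would have the same neighbors in $M$. By Claim 2 they would have the same neighbors in $B$. Thus $S_0\ne\emptyset$.

No vertex of $T$ is mixed on a child of $M$, so each child is contained in $S$ or disjoint from it. By (4), a child contained in $S$ is a module of $G$, so it is a single vertex. Hence $S_0$ is a clique or a stable set, and it is a module of $G[B]$. By (4) and Claim 2, no vertex outside $T_0\cup S_0$ is mixed on $T_0$ or on $S_0$. Lemma 7 now gives $T_0=\{t\}$ and $S_0=\{x\}$.

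Switch $tx$ to obtain $G'$. In $G'$ the set $T$ is complete or anticomplete to $M$. By Claim 1, $G'$ has an obstruction $Q$, and $Q$ must contain $t$ and $x$.

Suppose that $Q$ contains another vertex $t'\in T$. Since $x$ does not distinguish $t,t'$ in $G'$, the fourth vertex does, so it lies in $B$. Then $Q$ is of type (I), which requires $x$ to distinguish $t,t'$ too. Thus $Q\cap T=\{t\}$.

If $Q\cap S=\{x\}$, then replacing $t$ by another vertex of $T$ gives an obstruction in $G$. So $Q=\{t,x,x',r\}$ with $x'\in S\setminus M$. There are three possibilities for $r$.

- If $r\in A$, then $Q$ is of type (I) and $r$ distinguishes $x,x'$, contrary to (4).
- If $r\in M$, then no vertex of $Q$ distinguishes $x$ and $r$ in $G'$.
- If $r\in B\setminus M$, then replacing $x$ by another vertex of $M$ gives an obstruction in $G$.

Each is a contradiction. □

**Lemma 14.** *$G$ has no tame homogeneous pair.*

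*Proof.* Let $(A,B)$ be one. The set $A\cup B$ is not homogeneous, so by Lemma 13 we may assume that $C\neq\emptyset$ and $D=\emptyset$. Also $E\cup F\ne\emptyset$, as otherwise $C$ is homogeneous. Since $A\cup B\cup C$ is not homogeneous, there is an edge between $C$ and $F$ or a non-edge between $C$ and $E$. Complementing $G$ and exchanging $A$ with $B$ interchanges these two cases. So assume that $c\in C$ and $f\in F$ are adjacent.

If $A$ has an edge, then by primeness it has an edge $aa'$ such that some $b\in B$ is adjacent to $a$ and not to $a'$. This gives the bull $[a,c,a';b,f]$. So $A$ is stable.

**Claim.** $E=\emptyset$.

By Lemma 7, $B$ is not a clique. By primeness there are $a\in A$ and a non-edge $bb'$ of $B$ with $a\sim b$ and $a\not\sim b'$. Let $e\in E$. Then $e$ is adjacent to every $c'\in C$, as otherwise $[e,a,b;b',c']$ is a bull.

Let $J$ be the component of $G-E$ containing $A\cup C$, and let $r\in J\cap F$. A shortest path $a=r_0,r_1,\dots,r_i=r$ in $J$ has $r_1\in C$ and $r_2,\dots,r_i\in F$. By induction $e$ is adjacent to every $r_j$, since otherwise $[r_{j-1},e,r_{j-2};r_j,b']$ is a bull. Thus $E$ is complete to $J$. If $E\neq\emptyset$, then $J$ is homogeneous. This proves the Claim.

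Suppose that $N(a)\cap B$ contains an edge for some $a\in A$. The component $T$ of $N(a)\setminus N[c]$ containing this edge lies in $B$. Moreover $N(c)\cap N(T)\subseteq A$ is stable, and $f$ is an anticenter of $T\cup N(T)\subseteq A\cup B$. So $T$ is a cell by Lemma 10, contrary to Lemma 11.

Thus $N(a)\cap B$ is stable for all $a\in A$, and a triangle with a vertex in $A$ has its other two vertices in $C$. Take adjacent vertices $a\in A$ and $b\in B$. They have no common neighbor, so d1) holds for $ab$. That is, there is a triangle $xyz$ with $x\sim a$, $y\sim b$ and $y,z\notin N[a]$. As $y,z\notin C$, this triangle avoids $A$. So $y\in B$, and then $x,z\in B$.

The component $T$ of $N(x)\setminus N[a]$ containing $yz$ lies in $B$, since no triangle through $x$ meets $A$. The set $N(a)\cap N(T)\subseteq N(a)\cap B$ is stable, and $f$ is an anticenter of $T\cup N(T)$. Again $T$ is a cell, a contradiction. □

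## 3.4 Layered graphs

By Theorem 5b) and Lemmas 8 and 14, we may assume that $G$ is layered. In this subsection, "clique" means a clique of the partition in Definition 4. Call an edge of $X$ *shared* if its ends have common neighbors in two different cliques.

**Claim 1.** There is a shared edge.

Deleting an edge of $G$ creates a bull, so $G$ has a triangle. It meets some clique $K$. In the order $K^-<K<K^+$, the middle vertex of this triangle lies in $K$, and its sets $N^+$ and $N^-$ are both non-empty. Let $y$ be the last vertex of $K$ with this property. Then $N^+(y)$ is stable, since the earlier end of an edge in it would be a later such vertex.

By (1) and Lemma 12, some $x\notin N[y]$ has neighbors $p\in N^+(y)$ and $q\in N^-(y)$. If $p\in K$, then $x\in K^-$. So $q\notin K^-$, that is, $q$ precedes $y$ in $K$. This gives $x\sim y$, a contradiction. Hence $p\in X$, and symmetrically $q\in X$. As $X$ is triangle-free, $x$ lies in another clique, and $pq$ is shared.

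**Claim 2.** Let $wa$ be a shared edge with common neighbors $k,k'$ in different cliques. Then neither $\{w,a\}$ nor $\{k,k'\}$ has an anticenter.

Let $M=N(w)\cap N(a)$, $P=N(w)\setminus N[a]$ and $Q=N(a)\setminus N[w]$. The set $M$ avoids $X$. Let $M_1,\dots,M_m$, $m\ge2$, be its non-empty intersections with the cliques. Order these cliques so that $w\in N^-(h)$ and $a\in N^+(h)$ for all $h\in M$. By (1),

$$N^+(h)\setminus M\subseteq P\cup\{a\}\quad\text{and}\quad N^-(h)\setminus M\subseteq Q\cup\{w\}\qquad\text{for all }h\in M.$$

We proceed in four steps.

*(i) For $i\ne j$, both $P$ and $Q$ contain a vertex mixed on $M_0=M_i\cup M_j$.*

Suppose by symmetry that $Q$ does not. Let $L$ consist of $w$ and the vertices of $Q$ complete to $M_0$. Start with $Y=M_0$ and, as long as possible, add to $Y$ a vertex mixed on it. At each stage, the only module of $G[Y]$ containing $M_0$ is $Y$ itself.

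We show that $Y$ stays complete to $L$. Let $s$ be the next vertex added, so $s\notin L$. If $s$ has a neighbor $h\in M_0$, then $s\in N^+(h)$, and $s$ is complete to $L$ by (1). Suppose instead that $s$ is anticomplete to $M_0$ and has a non-neighbor in $L$. By Lemma 2, the anticomponent of $Y\setminus N(s)$ containing $M_0$ is a module of $G[Y]$. It therefore equals $Y$, although $s$ is mixed on $Y$. So the final set $Y$ avoids $w$ and is homogeneous, a contradiction.

*(ii) No vertex of $P\cup Q$ has non-neighbors in two of the sets $M_i$.*

Suppose by symmetry that $u\in P$ has non-neighbors in $M_i$ and $M_j$. By Lemma 2 with the center $a$, they lie in a module of $G[M_i\cup M_j]$ that is anticomplete to $u$. This module must be all of $M_i\cup M_j$. By (i), there are $x\in Q$ and a non-edge $hh'$ of $M_i\cup M_j$ with $x\sim h$ and $x\not\sim h'$. If $u\not\sim x$, then $[w,a,h';u,x]$ is a bull. If $u\sim x$, then $[x,a,h;u,h']$ is a bull.

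*(iii) We have $m=2$.*

By (i), each of $P,Q$ is complete to at most one $M_i$. So if $m\ge3$, we may assume that $u\in P$ has a non-neighbor $h_1\in M_1$ and $x\in Q$ has a non-neighbor $h_2\in M_2$. Take $h_3\in M_3$. By (ii) and (1), $[u,x,h_3;h_2,h_1]$ is a bull.

*(iv) The set $\{w,a\}$ has no anticenter.*

An anticenter $z$ is anticomplete to $M$. By (i), there are $u\in P$ and a non-edge $hh'$ of $M$ with $u\sim h$ and $u\not\sim h'$. The induced path $uhah'$ has the center $w$, so $z\sim u$ by Lemma 8. Then $[u,w,h;z,h']$ is a bull.

By (ii)–(iv), every vertex other than $k,k'$ is adjacent to $k$ or to $k'$. This proves Claim 2.

By Claims 1 and 2, there are exactly two cliques, $K$ and $K'$. Choose a shared edge $wa$ for which $M=N(w)\cap N(a)$ is largest. Order the cliques so that $w\in K^-\cap K'^-$ and $a\in K^+\cap K'^+$. Let $k$ be the last neighbor of $a$ in $K$, so $k\in M$, and let $k'\in M\cap K'$.

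We show that deleting $ka$ creates no bull. For this edge,
$$U=N^+(k)\setminus\{a\},\qquad V=N(a)\setminus N[k],\qquad W=N^-(k).$$

Suppose that $x\in U$ is adjacent to $z\in Z$. By Claim 2, $z\sim k'$. Since $z\not\sim a$, we have $z\in N^+(k')$. By (1), both $x$ and $z$ are adjacent to $w$. If $x\in K$, then $z\in K^-$, which is impossible as $z\sim w$. So $x\in K^+$. The triangle $wxz$ forces $z\in K'$, and then $x\in K'^+$ because $x\sim w$. As $z\not\sim a$, the vertex $z$ comes after all of $M\cap K'$. Hence $x$ is complete to $M\cup\{z\}$, and the edge $wx$ contradicts the choice of $wa$.

Thus $U$ is anticomplete to $Z$, and $U$ is complete to $W$ by (1). By Observation 3, one of d2), d3) holds with the set $V$. Both involve an edge $w'v$ with $w'\in W$ and $v\in V$. If $w'\in K$, then $v\in K^+$, which is impossible as $v\sim a$. So $w'\in X$, and the triangle $w'va$ forces $v\in K'$. Hence $w'a$ is a shared edge with common neighbors $k$ and $v$.

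In case d2), the other end of the non-edge is an anticenter of $\{k,v\}$. In case d3), the vertex of $Z$ is an anticenter of $\{w',a\}$. Both contradict Claim 2, and Theorem A follows. □

# 4 Proof of Theorem B

We use the following theorem of Slobodskoi [20]; see [4] for this formulation.

**Theorem 15** (Slobodskoi [20]). *No algorithm decides, given a finite presentation of a group $\Gamma$ and a word $w_0$ in its generators, whether $w_0$ has a non-trivial image in some finite quotient of $\Gamma$.*

The graph $H$ will encode a ball in a Cayley graph, with one edge missing. In an induced-saturated graph the copies of this ball are forced to fit together into a finite group action. The argument is related in spirit to Bulitko's undecidability theorem for graphs with prescribed vertex neighborhoods [6]. The device of trying all possible balls is also used by Bridson and Wilton [5].

## 4.1 Three involutions

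We first pass to three generators $t_2,t_3,t_5$, by a variant of the wreath product embedding of Neumann and Neumann [17]. The indices will serve as edge weights.

**Lemma 16.** *Given $\Gamma$ and $w_0$, one can compute a finite set $\mathcal R$ of words and a word $w$ in the letters $t_2,t_3,t_5$ such that the following are equivalent:*

*i) $w_0$ has a non-trivial image in a finite quotient of $\Gamma$;*

*ii) some finite group is generated by distinct involutions $t_2,t_3,t_5$ for which all words of $\mathcal R$ are trivial and $w$ is not;*

*iii) some finite group has elements $t_2,t_3,t_5$ of order at most two for which all words of $\mathcal R$ are trivial and $w$ is not.*

*Proof.* Let $g_1,\dots,g_n$ be the generators of $\Gamma$. Put $c_k=(t_2t_3)^kt_5(t_3t_2)^k$ and $u_i=(c_{2^{2i-1}}c_{2^{2i}})^2$. Obtain $\mathcal R$ and $w$ from the relators of $\Gamma$ and from $w_0$ by substituting $u_i$ for $g_i$ and the reverse of $u_i$ for $g_i^{-1}$. Clearly ii) implies iii), and iii) implies i).

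Assume i). Let the finite quotient act on two disjoint copies of itself, and let $\Sigma$ be the symmetric group of this set. The image $\gamma_i$ of $g_i$ is a square in $\Sigma$. Every permutation is a product of two permutations of order at most two. So $\gamma_i=(x_iy_i)^2$ with $x_i^2=y_i^2=1$.

Take $q>2^{2n+1}$, and let the dihedral group of order $2q$ act on the coordinates of $\Sigma^{\mathbb Z_q}$. In the semidirect product, let $t_5\in\Sigma^{\mathbb Z_q}$ have the entry $x_i$ at $2^{2i-1}$, the entry $y_i$ at $2^{2i}$, and trivial entries elsewhere. Choose reflections $t_2,t_3$ so that $c_k(j)=t_5(j+k)$ for all $j,k$.

The non-zero differences of $2,4,\dots,2^{2n}$ are distinct modulo $q$. So for $j\ne0$, at least one of $c_{2^{2i-1}}(j)$ and $c_{2^{2i}}(j)$ is trivial, and $u_i(j)=1$. Also $u_i(0)=\gamma_i$. Thus the group generated by $t_2,t_3,t_5$ satisfies ii). □

## 4.2 The graphs $H(B)$

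A *diagram* is a connected graph $P$ with edge weights in $\{1,2,3,5\}$ such that each vertex lies on at most two edges of weight 1 and at most one edge of each other weight. Define a bipartite graph $G(P)$ as follows.

- Replace each vertex $p$ by six *hubs*.
- For each edge $pp'$ of weight $m$, add $m$ *links*, each adjacent to the twelve hubs of $p$ and $p'$.
- For each $p$, add *loose vertices*, each adjacent to the six hubs of $p$, until these hubs have degree 12.

A vertex of degree five in $P$ receives no loose vertices, since $1+1+2+3+5=12$.

Let $\ell\ge2$ bound the lengths of $w$ and of the words in $\mathcal R$. A *candidate* is a diagram $B$ with weights in $\{2,3,5\}$ and a base vertex $o$, satisfying three conditions.

- Every vertex is at distance at most $\ell$ from $o$.
- Every vertex at distance less than $\ell$ from $o$ has degree three.
- Reading $t_m$ as "follow the edge of weight $m$", each word of $\mathcal R$ gives a closed walk from $o$, and $w$ does not.

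There are finitely many candidates, and they can be listed effectively.

For a candidate $B$, let $P(B)$ consist of three copies $B\times\{1\},B\times\{2\},B\times\{3\}$ of $B$ and a further vertex $\rho$. Add edges of weight 1 from $(b,2)$ to $(b,1)$ and $(b,3)$ for each $b$, and from $\rho$ to $(o,1)$.

Let $H(B)$ be obtained from $G(P(B))$ by deleting an edge $e_0=h_0r_0$, where $h_0$ is a hub of $\rho$ and $r_0$ is one of the eleven loose vertices of $\rho$. The graph $H(B)$ is connected and bipartite. Put $\mathcal F(B)=\{K_3,K_{1,13},H(B)\}$.

**Lemma 17.** *If ii) of Lemma 16 holds, then there is an $\mathcal F(B)$-induced-saturated graph for some candidate $B$.*

*Proof.* Let $C$ be the Cayley graph of the group in ii), where the edges given by $t_m$ have weight $m$. The ball of radius $\ell$ around the identity $o$ induces a candidate $B$. Let $R=C\,\square\,C_5$, where the edges in the direction of $C_5$ have weight 1, and let $G=G(R)$.

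The graph $G$ is bipartite and 12-regular, so it contains neither $K_3$ nor $K_{1,13}$. Any two of its vertices have $0,1,2,3,5,6$ or $12$ common neighbors. In $H(B)$, a hub $h\ne h_0$ of $\rho$ has degree 12 and has exactly 11 common neighbors with $h_0$. An induced copy of $H(B)$ would contain all neighbors of the image of $h$. It would thus give two vertices of $G$ with exactly 11 common neighbors. So there is no such copy.

Adding an edge $xy$ creates a triangle if $x$ and $y$ have a common neighbor, and an induced $K_{1,13}$ otherwise.

Now delete an edge between a hub of $v\in V(R)$ and a link of an edge $\varepsilon$ at $v$. Some edge of weight 1 at $v$ differs from $\varepsilon$. By the symmetry of $R$, we may assume that $v=(o,0)$ and that this edge leads to $(o,1)$. The set $\{v\}\cup(B\times\{1,2,3\})$ induces $P(B)$ in $R$. Its hubs and their neighbors induce $G(P(B))$ in $G$, with the deleted edge in the role of $e_0$. So the deletion creates an induced $H(B)$. □

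**Lemma 18.** *If there is an $\mathcal F(B)$-induced-saturated graph for some candidate $B$, then iii) of Lemma 16 holds.*

*Proof.* Let $G$ be such a graph, and write $P=P(B)$ and $H=H(B)$. Then $G$ is triangle-free, has maximum degree at most 12, and has an edge. Deleting an edge creates neither $K_3$ nor $K_{1,13}$. So for each edge $xy$ of $G$ there are a non-edge $f$ of $H$ and an induced embedding $\varphi$ of $H+f$ into $G$ that maps $f$ to $xy$.

Each end of $f$ has degree at most 11 in $H$, so it is $h_0$ or a loose vertex. If a vertex has degree 12 in $H$, then all neighbors of its image lie in the image of $\varphi$.

A *class* of $G$ is a maximal set of vertices with equal neighborhoods. A *block* is a class of size six.

**Claim 1.** For every induced embedding $\varphi$ of $H+f$, the links of each edge of $P$ are mapped onto a class. The hubs of $p$ are mapped onto a block if $p\ne\rho$ or $f=e_0$.

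The images of the links of $pp'$ have equal neighborhoods. Any vertex with this neighborhood is the image of a vertex adjacent to all hubs of $p$ and $p'$, and so of a link of $pp'$.

The images of the hubs of $p$ also have equal neighborhoods. Any vertex with this neighborhood is adjacent to the image of a link of some edge $pp'$. So it is the image of a hub of $p$ or of $p'$. In $H+f$, a hub of $p'$ has at most six common neighbors with a hub of $p$, which excludes the second option. This proves Claim 1.

Call a block $X$ *regular* if its neighborhood consists of five classes of sizes $1,1,2,3,5$, and the neighborhood of each of these classes is the union of $X$ and one other block. We call that block an *$m$-neighbor* of $X$ if the class has size $m$. By Claim 1, the image of $(o,2)$ is regular, so a regular block exists.

Call a block *good* if it is the image of $(o,1)$ under an induced embedding of $G(P)=H+e_0$. By Claim 1, good blocks are regular.

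**Claim 2.** Every 1-neighbor of a regular block is good.

Let $X$ be regular, let $x\in X$, and let $\{y\},\{y'\}$ be the classes of size one adjacent to $X$. Take $f$ and $\varphi$ for the edge $xy$.

Suppose that $x=\varphi(r)$ for a loose vertex $r$ of some $p$. Then $r$ is adjacent to a hub of degree 12, so all six vertices of $X$ are images of links or loose vertices at $p$. Five of these are adjacent in $H$ to $\varphi^{-1}(y)$. Hence $\varphi^{-1}(y)=h_0$ and $p=\rho$, so $f=e_0$. By Claim 1, $y$ then lies in a block, a contradiction.

Thus $x=\varphi(h_0)$ and $y=\varphi(r)$ for a loose vertex $r$. The link between $\rho$ and $(o,1)$ has degree 12, so $X$ consists of images of hubs of $\rho$ or of $(o,1)$. The hubs of $(o,1)$ are not adjacent to the loose neighbors of $h_0$. So $X$ is the image of the hubs of $\rho$. Five of them are adjacent to $r$ in $H$, which forces $r=r_0$ and $f=e_0$.

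By Claim 1, the link between $\rho$ and $(o,1)$ is mapped onto a class of size one. This class is adjacent to $X$ and differs from $\{y\}$, so it is $\{y'\}$. Hence the 1-neighbor of $X$ through $y'$ is good. Exchanging $y$ and $y'$ completes the proof of Claim 2.

By Claim 2, the set $\Omega$ of good blocks is non-empty. For $X\in\Omega$ and $m\in\{2,3,5\}$, let $Xt_m$ be the $m$-neighbor of $X$. Take an induced embedding of $G(P)$ mapping $(o,1)$ to $X$. Then $Xt_m$ is the image of $(b,1)$ for a neighbor $b$ of $o$. Since $\ell\ge2$, the vertex $(b,2)$ has degree five in $P$, so its image is regular. By Claim 2, $Xt_m\in\Omega$. Also $(Xt_m)t_m=X$.

Thus $t_2,t_3,t_5$ are permutations of the finite set $\Omega$, each of order at most two. The embedding takes a walk from $(o,1)$ in $B\times\{1\}$ to the sequence of blocks obtained from $X$ by applying the corresponding letters. So every word of $\mathcal R$ fixes every $X\in\Omega$, while $w$ moves it. This is iii). □

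By Lemmas 16, 17 and 18, the word $w_0$ has a non-trivial image in a finite quotient of $\Gamma$ if and only if one of the finitely many families $\mathcal F(B)$ has an induced-saturated graph. An algorithm as in Theorem B would therefore contradict Theorem 15. □

# 5 Concluding remarks

The complete list of graphs $H$ without an $H$-induced-saturated graph is still not known. Are $P_4$ and the bull its only members that are neither complete nor edgeless? By Theorem A, the induced saturation number of the bull, in the sense of [16], is positive for every order $n\ge2$. It would be interesting to know whether it grows linearly in $n$, as it does for $P_4$.

Theorem B uses three forbidden graphs. We do not know whether the existence problem is decidable for families of two graphs, or whether $K_{1,13}$ can be replaced by $K_{1,4}$. For the one-sided version of the problem, studied for single graphs in [13, 14, 15], the proof of Theorem B applies without change and gives undecidability for the same families.
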